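# Spectrum and Second Transition of Odd Gap Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The composite operator model of an odd gap superconductor is treated rigorously, with no expansion in the order parameter. For static Ising moments and a Kondo coupling that is not too large, BCS order is proved to appear at low temperature for any metallic band and any pairing strength. At strong coupling a purely odd phase lies between this transition and the normal state. It develops a hard gap, and both transition temperatures are found up to constant factors. With quantum moments the gapped odd phase can survive to zero temperature, also for an interaction of finite range. Thus neither a gapless spectrum nor a second transition is inherent in odd gap superconductivity.

---

Superconductors whose anomalous Green's function is odd in frequency were introduced by Berezinskii [1] and, in the singlet channel, by Balatsky and Abrahams [2]. Balatsky, Abrahams, Scalapino and Schrieffer [3,4] described them as condensates of a *composite operator*, a Cooper pair bound to a local spin, and wrote down a BCS-like Hamiltonian for this condensate. They argued that the spectrum is gapless. From a diagram of second order in the condensate they predicted a second transition into a BCS state, and they suggested that it might occur in every odd gap superconductor [3].

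Later treatments of this Hamiltonian are perturbative [4] or variational [5]. In Kondo lattices, staggered odd frequency order has been obtained by mean field theory [6], dynamical mean field theory [7] and summation of leading logarithms [8]; see [9] for a review. Spectral gaps have appeared when the odd amplitude is induced in a BCS host [10], when the chemical potential leaves the band [11], for an assumed $1/\omega$ gap function [12], and in the variational state of [5] with a small magnon cutoff. To our knowledge, neither prediction of [3] has been settled for the composite operator Hamiltonian itself.

Here we prove three results for this Hamiltonian with easy-axis moments:

- With static moments, BCS order appears at low temperature at any pairing strength (item 4).
- At strong coupling, the full sequence normal → odd gap → BCS occurs, and the odd gap phase develops a hard gap (items 2 and 5).
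- With quantum moments there is a gapped odd gap ground state and no second transition, which disproves the general conjecture (items 6 and 7).

Consider $N$ sites of the lattice $\mathbb Z^d$, $d\ge2$, with electrons $c_{rs}$ and a local moment with Pauli matrices $\boldsymbol\sigma_r$ on each site. Put
$$\eta_r=c_{r\downarrow}c_{r\uparrow},\qquad m_r=n_{r\uparrow}-n_{r\downarrow},\qquad K_r=\sigma^z_r\eta_r .$$
The Hamiltonian is
$$H=\sum_{rr's}\epsilon_{rr'}c^\dagger_{rs}c_{r's}+\sum_r\left[J\sigma^z_rm_r-\Gamma\sigma^x_r-\Delta(K_r+K_r^\dagger)\right].\tag{1}$$
The matrix $\epsilon$ is real, symmetric and translation invariant, with $\epsilon_{rr}=-\mu$ and finite range $R$ in the maximum norm. Let $w=\sum_{r'}|\epsilon_{rr'}|$, and let $t>0$ be the smallest modulus of a nearest neighbor hopping. Spin and gauge rotations allow us to take $J,\Delta\ge0$.

If $f(\Delta)$ is the free energy per site of (1) as $N\to\infty$, the condensate amplitude is any global minimizer of
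$$\Phi(\Delta)=\Delta^2/g+f(\Delta).\tag{2}$$
This minimum is the exact free energy of the number conserving model with interaction $-(g/N)\sum_{rr'}K_r^\dagger K_{r'}$ [13]. For $J=\Gamma=0$, Eqs. (1) and (2) are the model of [3] with free spins $1/2$ and the condensate along $z$. We have also kept the Ising part of the Kondo coupling and allowed a transverse field.

Since $f$ is concave, it is differentiable at any minimizer of (2). Therefore the spatial average of $\langle K_r\rangle$ equals $\Delta/g$ for any boundary conditions, and $\Delta\le g/2$.

We call a state *purely odd* if it is translation invariant and clustering, and if
$$F_{ss'}(r-r',\tau)=\langle T_\tau c_{rs}(\tau)c_{r's'}(0)\rangle$$
is odd in $\tau$ for all $r,r',s,s'$ without vanishing identically. In such a state no equal time pair of electrons has long range order. The properties of the model are as follows.

**1) *Symmetry and order parameter.*** For $J>0$ and $\Delta>0$, every clustering limit of periodic Gibbs states is purely odd, and
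$$\partial_\tau F_{\uparrow\downarrow}(0,0)\ge J\Delta/g.\tag{3}$$

Let $Q$ exchange $c_\uparrow$ with $c_\downarrow$ and rotate the moments by $\pi$ about $x$. It reverses $\eta$, $m$ and $\sigma^z$, so it preserves $K$ and $H$. Periodic states are invariant under $Q$, translations and inversion. Hence $F$ is symmetric in spin and even in $r-r'$, and Fermi statistics makes it odd in $\tau$.

The equation of motion is
$$[H,c_{r\uparrow}]=-\sum_{r'}\epsilon_{rr'}c_{r'\uparrow}-J\sigma^z_rc_{r\uparrow}+\Delta\sigma^z_rc^\dagger_{r\downarrow}.$$
Equal time pair amplitudes vanish, and $\langle\sigma^z n\rangle=0$ by $Q$. Thus
$$\partial_\tau F_{\uparrow\downarrow}(0,0)=J\langle K\rangle-\tfrac12\Delta\langle\sigma^zm\rangle .$$
The free energy is concave and even in $J$, so $\langle\sigma^zm\rangle\le0$. This gives (3).

The Kondo term is essential. At $J=0$ the further symmetry $\sigma^z\to-\sigma^z$, $c\to ic$ forces $F\equiv0$ in the periodic state, even when $K$ is condensed.

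**2) *Quasiparticle spectrum.*** In items 2–5 the moments are static, $\Gamma=0$. Then at any temperature the electron spectral function vanishes for
$$|E|<\Delta-\sqrt{J^2+w^2}.\tag{4}$$

The values $\sigma^z_r=\pm1$ are conserved; let $\sigma$ be the diagonal matrix which they form. In the Nambu basis $(c_\uparrow,c_\downarrow^\dagger)$ the electrons have the matrix $h=\epsilon\tau_3+\sigma(J-\Delta\tau_1)$. In the eigenbasis of $\tau_1$,
$$h(\sigma)=\begin{pmatrix}a\sigma&\epsilon\\ \epsilon&-b\sigma\end{pmatrix},\qquad a=\Delta+J,\quad b=\Delta-J.\tag{5}$$
In the range (4) we have $|E|<b$ and $(a-|E|)(b-|E|)>w^2\ge\|\epsilon\|^2$. The Schur complement of $E-h(\sigma)$ is then invertible for every $\sigma$. The Green's function is a thermal average of $(z-h(\sigma))^{-1}$, so (4) follows.

For nearest neighbor hopping at half filling, the staggered configuration has levels $\pm\Delta\pm(J^2+\epsilon_k^2)^{1/2}$, so it attains the bound (4).

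The limit $\epsilon=0$ shows why the argument for gaplessness in [3] does not apply. Averaging over $\sigma=\pm1$ gives the self-energy
$$\Sigma(z)=(J^2+\Delta^2-2J\Delta\tau_1)/z .$$
Its anomalous part is odd, but it cannot be linearized at $z=0$, and it comes with a pole in the normal part.

**3) *Cost of a broken bond.*** Call a nearest neighbor bond *broken* if its two moments differ. Let $\Omega(\sigma)$ be the free energy of the electrons in a fixed configuration; by $Q$, $\Omega(-\sigma)=\Omega(\sigma)$. For $\Delta>J$ and $T\le ab/(8\Delta)$,
$$\Omega(\sigma)-\Omega(+)\ge I\cdot\#\{\text{broken bonds}\},\qquad I=\frac{t^2}{2\Delta}\Big(1+\frac{w^2}{ab}\Big)^{-2}.\tag{6}$$
This holds for the restriction of $\epsilon$ to any finite set of sites.

With $\Psi$ the Nambu spinor, $H=\Psi^\dagger h\Psi-\frac12{\rm Tr}\,h+{\rm Tr}\,\epsilon$. The product formula for $\cosh$ then gives, up to a constant independent of $\sigma$,
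$$\Omega(\sigma)=-T\sum_{\omega>0}\ln|\det(i\omega-h(\sigma))|^2,\tag{7}$$
where $\omega$ runs over fermionic Matsubara frequencies.

Fix $\omega$ and put $u=(\omega^2+a^2)^{-1}$, so that $(i\omega-a\sigma)^{-1}=-u(i\omega+a\sigma)$. The modulus of $\det(i\omega-a\sigma)$ does not depend on $\sigma$. The Schur complement of this block is $Y^{1/2}(C+iS)Y^{1/2}$, where
$$Y=b+au\epsilon^2,\qquad S=\omega(1+u\epsilon^2)Y^{-1},\qquad C=Y^{-1/2}(b\sigma+au\,\epsilon\sigma\epsilon)Y^{-1/2}.$$
Here $0\le S\le\omega/b$ because $a\ge b$, and $C=1$ for aligned moments.

Apply the inequality $\ln\det A-\ln\det B\le{\rm Tr}\,B^{-1}(A-B)$ to
$$A=(C-iS)(C+iS)=C^2+S^2+i[C,S],\qquad B=1+S^2 .$$
The commutator drops out of the trace because $B$ commutes with $S$. Therefore
$$\ln\frac{|\det(i\omega-h(+))|^2}{|\det(i\omega-h(\sigma))|^2}\ge{\rm Tr}\,B^{-1}(1-C^2).\tag{8}$$

To evaluate $1-C^2$, note that
$$O=\begin{pmatrix}\sqrt b&\sqrt{au}\,\epsilon\\ \sqrt{au}\,\epsilon&-\sqrt b\end{pmatrix}Y^{-1/2}$$
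is orthogonal. So $O^T(\sigma\oplus\sigma)O$ is symmetric and squares to one. Its first block column consists of $C$ and
$$D=\sqrt{abu}\;Y^{-1/2}[\epsilon,\sigma]Y^{-1/2},$$
and hence $1-C^2=D^TD$.

We have $B^{-1}\ge b^2/(\omega^2+b^2)$ and $\|Y\|\le b+w^2/a$. Inserting these bounds in (8) and summing over $\omega$,
$$\Omega(\sigma)-\Omega(+)\ge\frac{a^3b^3\,\|[\epsilon,\sigma]\|_2^2}{(ab+w^2)^2}\;T\sum_{\omega>0}\frac1{(\omega^2+a^2)(\omega^2+b^2)} .$$
Each broken bond contributes at least $8t^2$ to the squared Hilbert–Schmidt norm. The summand decreases with $\omega$, so
$$T\sum_{\omega>0}\frac1{(\omega^2+a^2)(\omega^2+b^2)}\ge\int_{\pi T}^\infty\frac{d\omega/2\pi}{(\omega^2+a^2)(\omega^2+b^2)}\ge\frac1{8ab\Delta}-\frac T{2a^2b^2}\ge\frac1{16ab\Delta}.$$
This proves (6).

**4) *Transition to the BCS superconductor.*** Suppose that
$$\min_{\Delta\ge J}\Big[\frac{\Delta^2}g-\big\langle\sqrt{\epsilon_k^2+\Delta^2}\,\big\rangle_k\Big]<-\big\langle\sqrt{\epsilon_k^2+J^2}\,\big\rangle_k ,\tag{9}$$
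where $\langle\cdot\rangle_k$ is the average over the Brillouin zone. Then for every $p>0$ and all sufficiently low $T>0$, each minimizer of (2) has two equilibrium states, exchanged by $Q$, whose spatial averages satisfy
$$\pm\langle\sigma^z\rangle\ge1-2p,\qquad\pm\langle\eta\rangle\ge\Delta/g-p .\tag{10}$$
Moreover $\Delta$ stays bounded away from zero as $T\to0$.

If the Fermi level lies inside the band, $\langle1/|\epsilon_k|\rangle_k$ diverges. Condition (9) then holds for *every* $g>0$ once $J$ is small enough. Eq. (10) shows that the BCS amplitude is locked to the phase of $K$ up to a sign, as anticipated in [3], and that it is accompanied by ferromagnetism.

For $J=0$ and nearest neighbor hopping at half filling, (5) reduces to two copies of the Falicov–Kimball model, whose order at all couplings was proved by Kennedy and Lieb [14]. We follow their strategy of combining an energy inequality with a Peierls argument. Eq. (6) removes the restrictions on the band, the filling and $J$. The proof has four steps.

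*Location of the minimizers.* By (6), the ground state energy per site for $\Delta\ge J$ is $e(\Delta)=-\langle(\epsilon_k^2+\Delta^2)^{1/2}\rangle_k$, up to a constant. Since $e$ is concave and even, $e(\Delta)\ge e(J)$ for $\Delta\le J$. Also $|f-e|\le T\ln8$. So (9) confines all low temperature minimizers to a compact subset of $\Delta>J$. The estimates below are uniform on that set.

*Locality.* Let $\rho_{rr'}=\sum_s\langle c^\dagger_{rs}c_{r's}+{\rm h.c.}\rangle$ at fixed $\sigma$, and define $\kappa$ by $w(e^{\kappa R}-1)=b/2$. If $\sigma$ is constant within distance $\ell$ of $r$, then
$$|\rho_{rr'}(\sigma)-\rho_{rr'}(+)|\le4a\beta e^{-\kappa\ell}.\tag{11}$$
This remains true if some hoppings are weakened.

To see this, use $Q$ to make the constant value $+1$. The matrix $h(+)$ has no spectrum in $(-b,b)$. Conjugation by the weight $e^{\kappa|\cdot-r|}$ changes it by at most $b/2$ in norm (the Combes–Thomas argument [15]). So the conjugated resolvent at $i\omega$ has norm at most $2/|\omega|$. The difference $h(\sigma)-h(+)$ has norm at most $2a$ and is supported beyond distance $\ell$. By the resolvent identity, matrix elements of the two resolvents with one index at $r$ differ by at most $4ae^{-\kappa\ell}/\omega^2$. The sum over all frequencies is $T\sum\omega^{-2}=\beta/4$, and $\rho$ contains four matrix elements. This gives (11).

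*Removal of a contour.* Take a finite box, and fix $\sigma=+1$ on its outer layer and outside it. Divide $\mathbb Z^d$ into cubes of side $\ell\ge R$. For a cube $q$, let $\hat q$ be the union of $q$ and its $3^d-1$ neighbors. Call $q$ *bad* if $\sigma$ is not constant on $\hat q$. A *contour* is a connected component of bad cubes.

Consider a contour of $n$ cubes, with union $U$, and let $\mathcal B$ be the set of broken bonds inside $U$. Both ends of a broken bond lie in bad cubes. This has two consequences:

- If $q$ belongs to the contour, $\hat q$ contains a broken bond, and all its broken bonds belong to $\mathcal B$. In particular $|\mathcal B|\ge n/3^d$.
- If $q$ does not belong to the contour, $\hat q$ contains no bond of $\mathcal B$.

It follows that every plaquette contains an even number of bonds of $\mathcal B$. So there is a unique sign function $\zeta_r$, equal to $+1$ far away, which changes sign exactly across $\mathcal B$. The configuration $\sigma'=\zeta\sigma$ obeys the boundary condition and is constant on $U$. The function $\zeta$ is constant on $\hat q$ for every $q$ outside the contour.

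Now cut all hoppings between $U$ and its complement. No hopping in the complement joins opposite values of $\zeta$, so by $Q$ its free energy is the same for $\sigma$ and $\sigma'$. Inside $U$, Eq. (6) shows that $\sigma$ costs at least $nI/3^d$ more than $\sigma'$.

Restore the cut hoppings by multiplying them by a factor which grows from 0 to 1. The derivative of $\Omega$ with respect to this factor is $\sum_{\rm cut}\epsilon_{rr'}\rho_{rr'}$. The outer end of a cut hopping lies in a cube which is not bad, so both $\sigma$ and $\sigma'$ are constant within distance $\ell$ of it. Using (11) twice, together with $\sum_{\rm cut}|\epsilon_{rr'}|\le wn\ell^d$, we obtain
$$\Omega(\sigma)-\Omega(\sigma')\ge n\left[3^{-d}I-8a\beta w\ell^de^{-\kappa\ell}\right].\tag{12}$$
A choice $\ell=O(\ln\beta)$ makes the bracket at least $3^{-d}I/2$.

*Sum over contours.* The configuration $\sigma$ is the product of the functions $\zeta$ of its contours. If $\sigma_r=-1$, one of them has $\zeta_r=-1$. That contour meets both half-lines from $r$ along the first axis, so it contains one of the first $n$ cubes on the positive half-line. There are at most $n(3^de)^n$ such contours of size $n$, and at most $2^{d\ell^dn}$ sets $\mathcal B$ for each. For given $\mathcal B$ the map $\sigma\to\sigma'$ is injective. Hence
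$${\rm Prob}(\sigma_r=-1)\le\sum_{n\ge1}n\left[3^de\,2^{d\ell^d}\exp\!\Big(-\frac{\beta I}{2\cdot3^d}\Big)\right]^n .\tag{13}$$
Since $\ell^d=O(\ln^d\beta)$, this is less than $p$ at low temperature, uniformly in $r$ and in the box.

Finally, $\eta_r+\eta_r^\dagger=\sigma^z_r(K_r+K_r^\dagger)$ and $\|K_r+K_r^\dagger\|=1$. Thus $\langle\eta_r\rangle\ge\langle K_r\rangle-p$, which proves (10).

**5) *The odd gap phase and the two temperatures.*** Let $J>0$ and $w+J\le g/100$. There is a constant $c>0$, depending only on $d$, $R$ and $w/t$, such that:

| Temperature | State |
|---|---|
| $T>g/4$ | normal, $\Delta=0$ |
| $80w^2/g\le T\le g/8$ | unique and purely odd, with a gap of at least $g/20$ |
| $0<T<c\,t^2/g$ | BCS and ferromagnetic order, as in (10) |

For $g/8<T\le g/4$ the state at each minimizer is also unique, and it is purely odd if $\Delta>0$. Thus at fixed $w/t$ the first transition lies at a temperature of order $g$, and the second at a temperature of order $t^2/g$.

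*Normal state.* Up to a constant, $\Omega=-T\,{\rm Tr}\ln\cosh(\beta h/2)$. The function $T\ln\cosh(\beta E/2)$ has second derivative at most $\beta/4$, and ${\rm Tr}(\sigma\tau_1)^2=2N$. So $\partial_\Delta^2\Omega\ge-\beta N/2$ for every $\sigma$. As $\Omega$ is even in $\Delta$,
$$\Phi(\Delta)-\Phi(0)\ge(1/g-\beta/4)\Delta^2,$$
which gives the first line of the table.

*Condensate.* Up to a constant, $\Phi$ differs by at most $w+J\le0.01g$ from
$$\Delta^2/g-2T\ln\cosh(\Delta/2T).$$
For $T\le g/8$ this function is below $-0.081g$ at $\Delta=g/2$ and above $-0.059g$ for all $\Delta\le g/16$. Hence every minimizer has $\Delta>g/16$. Both $b$ and the gap (4) then exceed $g/20$.

*Uniqueness.* Expansion of (7) in $\epsilon$ gives, up to a constant,
$$\beta\Omega(\sigma)=\sum_{\omega>0}\sum_{n\ge1}\frac2n\,{\rm Re\,Tr}\left[(i\omega-a\sigma)^{-1}\epsilon\,(i\omega+b\sigma)^{-1}\epsilon\right]^n .$$
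The $n$th term is a sum over closed walks, each depending on at most $2n$ moments. The walks through a given site have total absolute weight at most $2n\lambda_\omega^n$, where $\lambda_\omega=w^2/(\omega^2+b^2)$. Collecting the walks which visit the set $X$, we get $\beta\Omega=\sum_X\phi_X(\sigma)$ with
$$\sum_{X\ni r}(|X|-1)\|\phi_X\|_\infty\le8\sum_{\omega>0}\frac{\lambda_\omega}{(1-\lambda_\omega)^2}.\tag{14}$$
Dobrushin's theorem [16] states that the Gibbs measure is unique, and therefore mixing, if the left side is less than one. We have
$$\sum_{\omega>0}\lambda_\omega\le\min\left(\frac{\beta w^2}{4|b|},\ \frac{\beta^2w^2}8\right).$$
The first bound is at most $1/16$ for $80w^2/g\le T\le g/8$, and the second is at most $1/16$ for $T\ge g/8$. In both cases (14) is below $0.6$.

The same expansion shows that the electron propagator at fixed $\sigma$ decays with distance and depends continuously on $\sigma$. By Wick's theorem the whole state clusters, and item 1 applies.

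*Second transition.* Below $g/8$ we have $a\le g$, $I\ge t^2/(2g)$ and $e^{\kappa R}\ge\max(e,\,g/40w)$. Put $y=\beta I\ge1$, which ensures $T\le ab/(8\Delta)$, and take $\ell=R\lceil3+2\ln y\rceil$. The error term in (12), divided by $I$, is then at most
$$32\cdot40^3\,(w/t)^4\,\ell^d/y .$$
So (13) gives $p\le1/32<\Delta/g$ once $y$ exceeds a constant which depends only on $d$, $R$ and $w/t$. This is the last line of the table.

**6) *Absence of the second transition for quantum moments.*** Let $\Gamma>0$, $0<J\le\mu$ and
$$g>2(\mu+\Gamma),$$
and let the hoppings be sufficiently small. Then the periodic state has no BCS order at any $T\ge0$. At low temperature it is purely odd, and at $T=0$ the electron spectrum has a gap.

Without hopping, the levels of one site, measured from $-\mu$, are
$$\pm\sqrt{(\mu+\Gamma)^2+\Delta^2},\qquad\pm\sqrt{(\mu-\Gamma)^2+\Delta^2},\qquad\pm\sqrt{\Gamma^2+J^2},$$
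the last pair occurring twice. The lowest level is simple, with a gap bounded below by some $\gamma>0$ for all $0\le\Delta\le g/2$. At $T=0$,
$$\Phi=\Delta^2/g-\sqrt{(\mu+\Gamma)^2+\Delta^2}+{\rm const}.$$
Its minimum lies strictly below $\Phi(0)$ exactly when $g>2(\mu+\Gamma)$, so this is the critical coupling of the atomic limit. Small hopping and small $T$ change $\Phi$ uniformly little, and the minimizers remain nonzero.

By item 1, it remains to prove clustering and the gap. Write $H=\sum_rH_r+\sum_eV_e$, where $V_e$ is the hopping on the pair of sites $e$ and $\|V_e\|\le v$. We show that if $v/\gamma$ is small, there is a $\delta_0$ of order $1/\gamma$ with the following property. Divide $\beta$ into $M=\max(1,\lfloor\beta/\delta_0\rfloor)$ slabs of length $\delta$. For local operators $A,B$ with supports a distance $L$ apart, and for $0\le\tau\le\beta/2$ a multiple of $\delta$,
$$|\langle A(\tau)B\rangle-\langle A\rangle\langle B\rangle|\le{\rm const}\cdot2^{-\max(L/R,\ \tau/\delta)},\tag{15}$$
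uniformly in the volume and in $\beta$. Low temperature expansions of this type are standard [17]. To cover all temperatures at once we give a direct proof, using the doubling device of [18].

Take two copies of the system, with $\tilde H=H^{(1)}+H^{(2)}$, $\tilde A=A^{(1)}-A^{(2)}$, and likewise $\tilde B$. The correlation in (15) equals $\frac12\langle\tilde A(\tau)\tilde B\rangle$. Let $P_r$ project on the lowest state of $\tilde H_r$. Let $\mathcal S_r$ be the involution which exchanges the copies at site $r$, with its sign chosen so that $\mathcal S_rP_r=P_r$.

In each slab expand $e^{-\delta\tilde H}$ in the Dyson series for the hopping. Group the terms by the set of *active* pairs $e$, those which occur at least once. On each site touched by no active pair, insert $1=P_r+(1-P_r)$. A cell (site, slab) is *quiet* if it carries $P_r$, and *busy* otherwise.

Two cells are adjacent if they lie within distance $R$ in one slab, or at one site in consecutive slabs. The *seeds* are the cells over the support of $A$ in the slabs next to $\tilde A$. Let $\mathcal X$ consist of the seeds and all busy cells connected to them through busy cells.

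A term vanishes unless $\mathcal X$ reaches $\tilde B$. Indeed, the product of the $\mathcal S_r$ over the cells of $\mathcal X$ in one slab commutes with the operator of that slab. The products for consecutive slabs differ only at sites which are quiet in one of the two, and there $\mathcal S_r$ is absorbed by $P_r$. Insert the square of such a product in the trace and carry one factor around it. This factor commutes with $\tilde B$ and changes sign at $\tilde A$, so the term equals its negative. The remaining terms have $n=|\mathcal X|\ge\max(L/R,\tau/\delta)$.

Fix $\mathcal X$, the active pairs inside it, and the projectors on the seeds. There are at most $C_1^n$ choices, with $C_1$ depending only on $d$ and $R$. Sum freely over everything else. In slab $j$ this restores the Hamiltonian $\tilde H_j$, obtained from $\tilde H$ by deleting the $z_j$ hoppings which touch $\mathcal X$ or a cell adjacent to it. Here $\sum_jz_j\le C_1n$.

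Suppose that slab $j$ of $\mathcal X$ has $k_j$ active pairs and $l_j$ factors $1-P_r$, with product $\Pi_j$. By Hölder's inequality, the Schatten $M$-norm of the slab operator is at most
$$(e^{2\delta v}-1)^{k_j}\big({\rm Tr}\,\Pi_je^{-\beta\tilde H_j}\big)^{1/M}\le(e^{2\delta v}-1)^{k_j}\,(64e^{-\delta\gamma})^{l_j}\,e^{2\delta vz_j}\,\big({\rm Tr}\,e^{-\beta\tilde H}\big)^{1/M}.$$
We used that the sites of $\Pi_j$ are decoupled in $\tilde H_j$ and have 64 states each.

A second use of Hölder's inequality bounds the trace by the product of these norms. Each cell other than a seed contributes a factor at most
$$\theta=\max\left[64e^{-\delta\gamma},\ (e^{2\delta v}-1)^{1/2}\right].$$
Choose $\delta_0\gamma$ large, and then $v$ small, so that $C_1e^{2C_1\delta v}\theta\le1/2$. Summation over $n$ gives (15). If $\beta<\delta_0$ there is a single slab and the projectors are not needed. One then calls a cell busy only when an active pair touches it, and only the second entry of $\theta$ occurs.

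At $\tau=0$, Eq. (15) is clustering. A weak source for $\eta_r$ can be included in $H_r$, so (15) also bounds the BCS susceptibility, and no amplitude survives removal of the source. As $\beta\to\infty$, Eq. (15) applied to $c_{rs}$ and $c^\dagger_{rs}$ excludes spectral weight at $|E|<\delta_0^{-1}\ln2$.

**7) *Interaction of finite range.*** A gapped odd gap ground state also occurs in a number conserving model with no mean field. Take
$$\begin{aligned}H'={}&\sum_{r\ne r',s}\epsilon_{rr'}c^\dagger_{rs}c_{r's}\left[1-(n_{r,-s}-n_{r',-s})^2\right]\\&+\sum_r\left[J\sigma^z_rm_r-\Gamma\sigma^x_r(n_r-1)\right]-g\sum_{\langle rr'\rangle}(K_r^\dagger K_{r'}+{\rm h.c.}),\end{aligned}\tag{16}$$
with $g,J>0$ and $\Gamma>J+w$. Add a source $-\nu\sum_r(K_r+K_r^\dagger)$, to be removed after $N\to\infty$.

The correlated hopping, taken from [19], conserves the number $N_1$ of singly occupied sites. Each hopping term has norm $|\epsilon_{rr'}|$ and acts only when exactly one of its two sites is singly occupied. The total hopping is therefore at least $-wN_1$.

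In the remaining terms a singly occupied site is decoupled and has energy at least $-J$. Replacing it by an empty site with $\sigma^x=-1$ gives energy $-\Gamma$, and gives zero expectation to all terms containing $K_r$ or $K_r^\dagger$. Hence
$$H'\ge E_0+(\Gamma-J-w)N_1,$$
where $E_0$ is the lowest energy at $N_1=0$. The ground state has $N_1=0$, and adding or removing an electron costs at least $\Gamma-J-w$.

At $N_1=0$ the operators $\sigma_r^x(n_r-1)=\pm1$ are conserved, and they equal $+1$ in the ground state. Since $\eta_r$ reverses this sign, $\langle\eta_r^\dagger\eta_{r'}\rangle=0$ for all $r\ne r'$.

The $K_r$ act as spin $1/2$ lowering operators, and (16) reduces to the XY model. Its ground state has long range order for $d\ge2$ [20], so $\langle K\rangle>0$ as $\nu\to0^+$ [21]. For $\nu>0$ the ground state is unique by the Perron–Frobenius theorem. It therefore has the symmetries used in item 1, and $F$ is odd in $\tau$.

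By $Q$, the slope of $F$ is
$$\partial_\tau F_{\uparrow\downarrow}(0,0)=\tfrac12\big\langle[H',c_{r\uparrow}]c_{r\downarrow}+[H',c_{r\downarrow}]c_{r\uparrow}\big\rangle .$$
All terms of $H'$ except the Kondo term are invariant under rotations of the electron spin. They contribute a triplet operator, whose mean vanishes at $N_1=0$. The Kondo term gives the nonzero slope $J\langle K\rangle$.

A static vector potential only attaches phases to the negative off-diagonal elements of the XY Hamiltonian, so it cannot lower the ground state energy. This uniform odd gap state thus has no paramagnetic instability.

The hierarchy of transitions proposed in [3] is therefore realized when the moments are static, but it is not a consequence of odd frequency pairing. Several questions remain open. Our results at $T>0$ concern the infinite range interaction (2) with easy-axis moments. We have not determined the order of the transitions or the magnitude of the Meissner kernel, and we have not treated quantum moments at weak coupling.
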